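\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\AdS}{{\rm AdS}_4}
\newcommand{\CP}{\mathbb{CP}^3}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ups}{\upsilon}
\newcommand{\half}{\tfrac12}

\title{Superstrings on $\AdS\times\CP$ beyond the Coset:\\ Integrability with All 32 Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coset sigma-model for type IIA strings on $\AdS\times\CP$ is classically integrable. However, it omits eight fermions which cannot be gauged away on singular configurations, such as strings moving in $\AdS$ alone. For the complete Green-Schwarz string a Lax connection was known to second order in these fermions. We prove that it exists to all orders, without any gauge fixing. The connection is linear in world-sheet derivatives, polynomial in the extra fermions and $\mathbb Z_4$-covariant, and it is given by a finite recursion. We also show that the spectral invariants of its monodromy are $\kappa$-invariant and in involution. Both results rest on one algebraic fact: the components of a pure spinor along the broken supersymmetries form a regular sequence.
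\end{abstract}

\section{Introduction and Summary}

The ${\cal N}=6$ Chern-Simons theory of Aharony, Bergman, Jafferis and Maldacena \cite{ABJM} is conjectured to be dual, in the planar limit, to type IIA strings on $\AdS\times\CP$. Integrability of this string underlies the exact approach to the spectrum. Its classical basis was provided by Arutyunov and Frolov \cite{AF} and by Stefa\'nski \cite{St}, who described the string as a sigma-model on ${\rm OSp}(6|4)/({\rm SO}(1,3)\times{\rm U}(3))$. This model has a Lax connection of the type found in \cite{BPR}.

\smallskip

The coset has 24 fermions, while the Green-Schwarz string has 32. The remaining eight, denoted by $\ups$, correspond to broken supersymmetries. They can be removed by $\kappa$-symmetry for generic motion, but not for strings moving in $\AdS$ alone \cite{AF,GSW} or for world-sheet instantons in $\CP$ \cite{inst}. Gomis, Sorokin and Wulff \cite{GSW} constructed the complete superspace and posed the problem of integrability of the complete string. Transporting the coset connection out of the gauge $\ups=0$ does not solve this problem, because the required transformation is singular on the very configurations of interest.

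\smallskip

Sorokin and Wulff \cite{SW} found a Lax connection to second order in all fermions, and to all orders in a $\kappa$-gauge-fixed $\AdS$ subsector. Cagnazzo, Sorokin and Wulff \cite{CSW} reached all orders in the coset fermions and second order in $\ups$. Uvarov treated a gauge which retains part of $\ups$, as well as the superparticle and the D0-brane \cite{Uv}. Related backgrounds were studied in \cite{W14}. To our knowledge, \cite{CSW} is the strongest earlier result for the unrestricted string.

\smallskip

In this paper we remove the restriction on the order in $\ups$. We prove that the complete string has an $\mathfrak{osp}(6|4)$-valued connection
\begin{equation}\label{main}
L(z)=\A(z)+\half\,\Phi_a(z)\,(E^a-*E^a)
\end{equation}
with the following properties. Here $E^a$ is the vector supervielbein, $\A$ is a one-form on the target superspace and $\Phi_a$ is a superfield.
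\begin{enumerate}
\item $L(z)$ is flat on every solution, singular or not, for any world-sheet metric. It is polynomial in $\ups$, a Laurent polynomial in $z$, and obeys $\Omega(L(z))=L(iz)$, where $\Omega$ is the $\mathbb Z_4$-automorphism.
\item At $\ups=0$ it is the coset connection. Its first-order term at $z=1$ is the Noether current of the complete string, up to a trivially conserved current.
\item The spectral invariants of its monodromy are $\kappa$-invariant and Poisson-commute with each other.
\end{enumerate}
We give a recursion of nine steps which determines $L$, and evaluate the first step. We do not sum it in closed form, nor do we address completeness of the commuting charges. Flatness together with the Virasoro constraints is equivalent to the equations of motion on generic configurations. For a string confined to $\AdS$ it involves the $\ups$-equations only multiplied by $\ups$, and we show that this is so for any invariant $\mathfrak{osp}(6|4)$-valued connection.

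\smallskip

The main idea is to move the problem from the world-sheet to the target space. Any connection on superspace which is flat along pure spinor directions gives a Lax connection. The obstructions to extending such a connection from the coset to the complete superspace lie in the homology of a Koszul complex, and this homology vanishes. The same fact extends the classical $r$-matrix.

\smallskip

Several ingredients come from earlier work. Flatness along null lines and pure spinor directions is due to Witten and Howe \cite{Witten,Howe}, and the complex we use is that of Berkovits \cite{Berk}. Mikhailov \cite{Mik} related the Lax pair of the pure spinor string on ${\rm AdS}_5\times{\rm S}^5$ to two copies of the Yang-Mills constraints. Pure spinors on the coset were counted by Fr\'e and Grassi \cite{FG}, and Koszul homology is a standard tool for pure spinor superfields \cite{EHSW}. For the ${\rm AdS}_5\times{\rm S}^5$ coset, involution was established by Magro and Vicedo \cite{Magro,Vicedo} in the framework of Maillet \cite{Maillet}.

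\smallskip

Section 2 collects what we need about the background and the action. Section 3 constructs the Lax connection. Section 4 treats $\kappa$-symmetry and the Poisson brackets. Spinor algebra and Bianchi identities are dealt with in appendices A and B.

\section{Green-Schwarz Lagrangian}

\subsection{Complete superspace and its relation to the coset}

Let $G={\rm OSp}(6|4)$ and $G_0={\rm SO}(1,3)\times{\rm U}(3)$. The complexified Lie superalgebra of $G$ decomposes as $\g=\oplus_{k=0}^3\g^{(k)}$, with $\Omega=i^k$ on $\g^{(k)}$. We write
\begin{equation}
A=g^{-1}dg=A^{(0)}+A^{(1)}+A^{(2)}+A^{(3)},\qquad dA+A\wedge A=0,
\end{equation}
which differs by a sign from the current of \cite{AF}. The supertrace is non-degenerate, and we normalize it so that a basis $P_a$ of $\g^{(2)}$ obeys $\str(P_aP_b)=\eta_{ab}$. Elements of $\g$ are supermatrices with Grassmann-valued entries, and variations are Grassmann even. Thus all quantities without spinor indices are even and obey the usual sign rules for forms. A dot denotes contraction of vector indices.

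\smallskip

The complete superspace $\M$ is the reduction of ${\rm OSp}(8|4)/({\rm SO}(7)\times{\rm SO}(1,3))$ along the ${\rm SO}(2)$ which commutes with $G$ \cite{GSW}. Its points are pairs
\begin{equation}
(g,\ups)\sim(gh,h^{-1}\ups),\qquad g\in G,\quad h\in G_0,
\end{equation}
and the coset $\M_0$ is the locus $\ups=0$. Under ${\rm SU}(3)\subset G_0$ a Weyl spinor splits into four singlet and twelve triplet components. The eight $\ups$ are the singlets of the two chiralities.

\smallskip

We use two known properties of $\M$. The first concerns the supergravity constraints. Let $E^1,E^2$ be the two chiral spinor supervielbeins and put $S_i^a=-\frac i2\bar E^i\Gamma^a\wedge E^i$. The torsion and the three-form $H=dB$ are
\begin{equation}\label{constr}
T^a=\nabla E^a=S_1^a+S_2^a,\qquad
H=E^a\wedge(S_1-S_2)_a+\tfrac16H_{abc}E^a\wedge E^b\wedge E^c .
\end{equation}
This is the form of the constraints used in \cite{W13,TW}. The additional dilatino terms of \cite{GSW,CSW} are removed by redefining the spin connection and shifting $E^i$ by terms proportional to $E^a$, which leaves the action unchanged.

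\smallskip

The second property \cite{GSW,CSW} is that $H$ and the supervielbeins are $G$-invariant and $G_0$-covariant, and that after constant rescalings
\begin{equation}\label{lead}
E^aP_a=A^{(2)}+O(\ups),\qquad
E^{1,2}_{\rm triplet}=A^{(1),(3)}+O(\ups),\qquad
E_{\rm singlet}=D_0\ups+O(\ups).
\end{equation}
Here $D_0$ is the covariant derivative built from $A^{(0)}$. On $\M_0$ the spin connection is $A^{(0)}$, so that there
\begin{equation}\label{Scoset}
S_1^aP_a=-A^{(1)}\wedge A^{(1)},\qquad S_2^aP_a=-A^{(3)}\wedge A^{(3)} .
\end{equation}
A $G$-invariant form on $\M$ is therefore a $G_0$-invariant polynomial in $\ups$ and the supervielbeins. The higher terms in (\ref{lead}) will not be needed for the proofs.

\smallskip

We say that a form has type $(k;m,n)$ if it contains $k$ factors of $E^a$, $m$ factors of $E^1$ and $n$ factors of $E^2$. The sign $\equiv$ means equality up to terms containing $E^a$. In appendix B we derive from (\ref{constr}) that
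\begin{equation}\label{dS}
\nabla S_i^a\equiv0,\qquad (\nabla E^1)_{(0;0,2)}=0,\qquad
(\nabla S_2^a)_{(1;0,2)}=-\half H^{abc}S_{2c}\wedge E_b .
\end{equation}

\subsection{The Lagrangian}

Up to the tension, the Lagrangian is the two-form $\half E^a\wedge *E_a+B$, where $*$ is the world-sheet Hodge star and $*^2=1$. For one-forms we put $E_\pm=\half(E\pm*E)$, so that $E_\pm^a\wedge E_\pm^b=0$.

\smallskip

Under a variation along a vector $V$ one has $\delta E^a=\nabla V^a+i_VT^a$, up to a Lorentz rotation. Hence the Lagrangian changes by $\E(V)+d(V\cdot *E+i_VB)$, where
\begin{align}
\E(V)&=-V^a\E_a+2\,i_VS_1^a\wedge E_{+a}-2\,i_VS_2^a\wedge E_{-a},\label{EL}\\
\E_a&=\nabla{*E_a}-(S_1-S_2)_a-\half H_{abc}E^b\wedge E^c .
\end{align}
The equations of motion are $\E_a=0$ and
\begin{equation}\label{ferm}
\psi_1=\Gamma_aE^1\wedge E_+^a=0,\qquad \psi_2=\Gamma_aE^2\wedge E_-^a=0 .
\end{equation}
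They are supplemented by the Virasoro constraints $\pi_\pm^2=0$, where $\pi_\pm^a$ is the $\sigma$-component of $E_\pm^a$.

\section{Lax Connection}

\subsection{Deriving the zero-curvature condition}

Let $\I$ be the ideal of forms on $\M$ generated by $E^a$, $S_1^a$ and $S_2^a$. By (\ref{constr}) and (\ref{dS}) it is closed under $d$. We call a $\g$-valued connection $\A$ on $\M$ \emph{admissible} if
\begin{equation}
F=d\A+\A\wedge\A\in\I .
\end{equation}
In other words, $\A$ is flat along any pair of pure spinors of opposite chirality.

\smallskip

Adding $X_aE^a$ to $\A$ changes $F$ by $X\cdot(S_1+S_2)$ and by terms containing $E^a$. There is thus a unique such shift which removes $S_1^a$ from $F$. We call the resulting connection \emph{normalized}. Its curvature is
\begin{equation}\label{F0}
F=-\Phi_aS_2^a+f_a\wedge E^a+\half F_{ab}E^a\wedge E^b,
\end{equation}
where $f_a$ is linear in $E^1,E^2$. This defines $\Phi_a$. We now show that $L=\A+\Phi_aE_-^a$ is flat on-shell.

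\smallskip

Let $D$ be the derivative containing $\A$ and the spin connection, and write $D\Phi_a=\varphi_a+\Lambda_{ab}E^b$ with $\varphi_a$ linear in $E^1,E^2$. The Bianchi identity reads
\begin{equation}\label{BI}
-D\Phi_a\wedge S_2^a-\Phi_a\nabla S_2^a+Df_a\wedge E^a-f_a\wedge T^a
+F_{ab}T^a\wedge E^b+\half DF_{ab}\wedge E^a\wedge E^b=0 .
\end{equation}
Its part without $E^a$ is $\varphi_a\wedge S_2^a+f_a\wedge(S_1+S_2)^a=0$. Splitting $f=f^{1}+f^{2}$ and $\varphi=\varphi^{1}+\varphi^{2}$ according to the chirality of $E^i$, we get
\[
f^1_a\wedge S_1^a=0,\quad f^2_a\wedge S_1^a=0,\quad
(\varphi^1+f^1)_a\wedge S_2^a=0,\quad(\varphi^2+f^2)_a\wedge S_2^a=0 .
\]
The middle two equations give $f^2=0$ and $\varphi^1=-f^1$. By appendix A.1, the outer two determine $\g$-valued spinors $K^1,K^2$. We combine them with $K^a=\Phi^a$ into a $\g$-valued vector field $K$, in terms of which
\[
f_a=k_{1a},\qquad \varphi_a=-k_{1a}-k_{2a},\qquad k_i^a:=i_KS_i^a .
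\]

Next take the part of (\ref{BI}) of type $(1;0,2)$. By (\ref{dS}) the term with $Df_a$ does not contribute, and the rest is
\[
\big(-\Lambda_{ab}-\half H_{abc}\Phi^c+F_{ab}\big)S_2^a\wedge E^b=0 .
\]
Hence $\Lambda_{ab}$ is antisymmetric, and we arrive at
\begin{equation}\label{struct}
\begin{aligned}
F&=-\Phi\cdot S_2+k_{1a}\wedge E^a+\half\big(\Lambda_{ab}+\half H_{abc}\Phi^c\big)E^a\wedge E^b,\\
D\Phi_a&=-k_{1a}-k_{2a}+\Lambda_{ab}E^b .
\end{aligned}
\end{equation}
The second line is a gauge-covariant version of the superspace Killing equation.

\smallskip

The curvature of $L$ on the world-sheet is $F+D\Phi_a\wedge E_-^a+\Phi_a\nabla E_-^a$. We insert (\ref{struct}) and use
\[
\nabla E_-^a=S_2^a-\tfrac14H^a{}_{bc}E^b\wedge E^c-\half\E^a,\qquad
\Lambda_{ab}E^b\wedge E_-^a=-\half\Lambda_{ab}E^a\wedge E^b .
\]
The terms $\Phi\cdot S_2$, as well as those with $\Lambda_{ab}$ and $H_{abc}$, cancel. What remains is the off-shell identity
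\begin{equation}\label{flat}
dL+L\wedge L=k_{1a}\wedge E_+^a-k_{2a}\wedge E_-^a-\half\Phi^a\E_a=\half\,\E(K).
\end{equation}
Thus \emph{every normalized admissible connection gives a connection which is flat on all solutions}. Neither the Virasoro constraints nor a gauge choice was used.

\smallskip

We shall also need the connection $\tilde\A=\A+\Phi_aE^a$. With $\tilde\Lambda_{ab}=\Lambda_{ab}-[\Phi_a,\Phi_b]$, eqs.~(\ref{struct}) give
\begin{equation}\label{mirror}
\begin{aligned}
\tilde F&=\Phi\cdot S_1-k_{2a}\wedge E^a+\half\big(-\tilde\Lambda_{ab}+\half H_{abc}\Phi^c\big)E^a\wedge E^b,\\
\tilde D\Phi_a&=-k_{1a}-k_{2a}+\tilde\Lambda_{ab}E^b .
\end{aligned}
\end{equation}
These are the mirror images of (\ref{struct}) under $1\leftrightarrow2$, $K\to-K$, $\Lambda\to-\tilde\Lambda$, $H\to-H$.

\subsection{Coset connection}

Consider the connection
\begin{equation}\label{A0}
\A_0=A^{(0)}+zA^{(1)}+z^2A^{(2)}+z^{-1}A^{(3)} .
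\end{equation}
With $\rho=z^2-z^{-2}$, the Maurer-Cartan equation gives
\[
F(\A_0)=\rho\,\big(-A^{(3)}\wedge A^{(3)}+z[A^{(1)},A^{(2)}]+z^2A^{(2)}\wedge A^{(2)}\big).
\]
By (\ref{Scoset}), the restriction of this curvature to $\M_0$ has the form (\ref{struct}) with
\begin{equation}\label{Kcoset}
\Phi_a=-\rho P_a,\qquad k_{1a}=\rho z[A^{(1)},P_a],\qquad k_{2a}=\rho z^{-1}[A^{(3)},P_a].
\end{equation}
The corresponding $L$ is the Lax connection of \cite{AF}, with $z$ equal to the coefficient $\ell_3$ used there:
\[
L_0=A^{(0)}+zA^{(1)}+z^2A^{(2)}_++z^{-2}A^{(2)}_-+z^{-1}A^{(3)} .
\]
Away from $\M_0$ the connection (\ref{A0}) is defined but need not be admissible.

\subsection{Extension to all orders in $\ups$}

The one-forms $E^1,E^2$ commute, so modulo $\I$ they behave as two pure spinors $\lambda_1,\lambda_2$. Let $R$ be the ring of polynomials in these pure spinors, and let $\mu$ denote their eight singlet components. Modulo $\I$, an invariant form is a polynomial in $\ups$ with coefficients in $R$. Restriction to $\M_0$ amounts to setting $\ups=\mu=0$.

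\smallskip

We grade these polynomials by their degree in $\ups$. By (\ref{lead}), $D_0\ups=\mu+O(\ups)$. Differentiating a supervielbein, or commuting with $\A-A^{(0)}$, cannot lower the degree. Therefore, for any invariant connection,
\begin{equation}\label{Dsplit}
D=\delta+(\text{terms which do not lower the degree in }\ups),\qquad
\delta=\mu\,\frac{\partial}{\partial\ups}.
\end{equation}
The operator $\delta$ is the Koszul differential of the elements $\mu\in R$. The crucial fact, proved in appendix A.2, is the following.
\begin{quote}
$(*)$ \ \emph{A $\delta$-closed element of positive degree in $\ups$ is $\delta$-exact. An element of degree zero is $\delta$-exact if it vanishes at $\mu=0$.}
\end{quote}
At fixed form degree all spaces involved are finite-dimensional, completely reducible representations of $G_0$, and $\delta$ commutes with $G_0$. Hence $(*)$ also holds for invariant forms with values in any $\g^{(k)}$, or in a tensor product of these.

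\smallskip

We now correct $\A_0$ order by order. Suppose that $\A$ is invariant, restricts to $\A_0$ on $\M_0$, and has
\[
F(\A)=F_n+O(\ups^{n+1})\quad\text{mod }\I,
\]
with $F_n$ of degree $n$. This holds for $\A=\A_0$ and $n=0$, and then $F_0$ vanishes at $\mu=0$ by section 3.2. For $n\geq1$, the part of degree $n-1$ of the Bianchi identity $DF=0$ reads $\delta F_n=0$. In both cases $(*)$ provides an invariant one-form $c$ of degree $n+1$ with $\delta c=-F_n$. Then
\begin{equation}
F(\A+c)=F(\A)+Dc+c\wedge c=O(\ups^{n+1})\quad\text{mod }\I,
\end{equation}
and the restriction to $\M_0$ is unchanged. Since there are only eight $\ups$, the process ends with an admissible connection.

\smallskip

The equation $\delta c=-F_n$ can be solved separately for each power of $z$. Hence $\A$ is a Laurent polynomial in which $z^k$ multiplies an element of $\g^{(k\,{\rm mod}\,4)}$. Normalizing $\A$ preserves this property. It also preserves the restriction to $\M_0$, because the $S_1^a$ remain independent there. Together with (\ref{flat}), this proves statement 1 of the Introduction and the first half of statement 2.

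\smallskip

The linear version of this argument will be used twice. Let $\A$ be normalized, and let $y$ be an invariant one-form with values in $\g$ or $\g\otimes\g$. In the latter case the two factors may carry different spectral parameters.
\begin{quote}
$(**)$ \ \emph{If $Dy\equiv-U_aS_2^a$ for some $U_a$, and $y\equiv0$ on $\M_0$, then $y=D\xi$ with an invariant $\xi=O(\ups)$.}
\end{quote}
Indeed, by (\ref{Dsplit}) and $(*)$ the lowest-degree part of $y$, taken modulo $E^a$, equals $\delta\xi$ for some $\xi=O(\ups)$. Subtracting $D\xi$ raises the degree and preserves the hypotheses, since $D^2\xi=[F,\xi]$. After finitely many steps we have $y-D\xi=X_aE^a$. The derivative of the left side contains no $S_1^a$, so $X_a=0$.

\smallskip

The same reasoning proves uniqueness. For two normalized invariant extensions of $\A_0$, the lowest-degree part of their difference is $\delta$-exact, and it is removed by a gauge transformation $e^\xi$. Thus \emph{the extension is unique up to gauge transformations which are trivial at $\ups=0$}.

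\subsection{Recursion}

Once existence is known, the connection can be computed without inverting $\delta$, in the manner of \cite{HS}. Let $N=\ups\,\partial/\partial\ups$. Solving $Nu+(i_N\A)u=0$ with $u=1+O(\ups)$ brings $\A$ to the gauge $i_N\A=0$. In this gauge the Lie derivative of $\A$ along $N$ equals $i_NF$. Expanding $\A=\sum_{n=0}^9\A_n$ by the total degree in $\ups$ and $D_0\ups$, we obtain
\begin{equation}\label{rec}
\A_n=\frac1n\Big[\,i_N\big(-\Phi\cdot S_2+k_{1a}\wedge E^a+\half F_{ab}E^a\wedge E^b\big)\Big]_n .
\end{equation}

The right side involves $\Phi_a$, $K^1$ and $F_{ab}$ only up to order $\ups^{n-1}$. To that order they can be read off from the curvature of $\A_0+\dots+\A_{n-1}$ at $D_0\ups=0$. Indeed, by appendix A.1, the restriction of (\ref{F0}) to the coset directions determines all three. With the supervielbeins of \cite{GSW}, eq.~(\ref{rec}) is therefore an explicit recursion. It shows in particular that $L(1)=A$.

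\smallskip

At first order $N$ is the spinor $\ups$. We write $S_i(V,W)=i_Wi_VS_i$. Combining (\ref{rec}) with the variations of $\Phi_a$ and $E^a$ along $N$ gives
\begin{equation}
L=L_0+\Phi\cdot\big[(i_\ups S_1)_--(i_\ups S_2)_+\big]+S_1(K,\ups)\cdot E_+-S_2(K,\ups)\cdot E_-+\dots,
\end{equation}
with $K$ determined by (\ref{Kcoset}). These are the tensor structures, and the dependence on the spectral parameter, of the terms linear in $\ups$ in eq.~(3.2) of \cite{CSW}.

\subsection{Noether current and equations of motion}

Let $\hat V$ be the $\g$-valued vector field for which $\str(\xi\hat V)$ is the variation $\delta g=g\xi$, $\delta\ups=0$. On $\M_0$ we have $\hat V_a=P_a$, and (\ref{Scoset}) gives $i_{\hat V}S_{1a}=-[A^{(1)},P_a]$ and $i_{\hat V}S_{2a}=-[A^{(3)},P_a]$. Comparing with (\ref{Kcoset}) and using appendix A.1, we find
\begin{equation}\label{KV}
(K^a,K^1,K^2)=-\rho\,(\hat V^a,\,z\hat V^1,\,z^{-1}\hat V^2)\qquad\text{at }\ups=0 .
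\end{equation}

Put $D_A=d+[A,\cdot\,]$. Invariance of $H$ means $D_A(i_{\hat V}H)=0$. The Noether current is $gjg^{-1}$, where
\[
j=\beta-\hat V\cdot *E,\qquad D_A\beta=i_{\hat V}H .
\]
To find $\beta$, add (\ref{struct}) and (\ref{mirror}), which gives $F+\tilde F=i_KH+\Phi_a\Phi_bE^a\wedge E^b$. At first order in $z-1$, this and (\ref{KV}) show that on $\M_0$ one may take $\beta=-\half(A^{(1)}-A^{(3)})$. The Poincar\'e lemma in $\ups$ extends it to an invariant solution on $\M$.

\smallskip

By (\ref{constr}), $D_A(\beta-\hat V\cdot E)\equiv-2\hat V\cdot S_2$. Let a dot over a symbol denote $\partial_z$ at $z=1$. The form $\dot\A+2(\beta-\hat V\cdot E)$ vanishes on $\M_0$ and satisfies the hypotheses of $(**)$, so it equals $D_A\xi$. Differentiating this equality gives $\dot\Phi_a=-4\hat V_a$. Hence
\begin{equation}
L(z)=A+(z-1)(-2j+D_A\xi)+O\big((z-1)^2\big),
\end{equation}
which completes statement 2. In particular, the monodromy contains the full $\ups$-dependence of the Noether charges, also on singular configurations. Its higher orders give non-local charges.

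\smallskip

We turn to the converse of (\ref{flat}). For $z^4\neq1$, eq.~(\ref{KV}) shows that at $\ups=0$ the vectors $\str(\xi K)$ span the tangent space of $\M_0$. Flatness thus expresses $\E_a$ and the triplet parts of $\psi_{1,2}$ as $O(\ups)$ multiples of the singlet parts $s_{1,2}$.

\smallskip

The Virasoro constraints and (\ref{ferm}) imply the identities $(\pi_+\cdot\Gamma)\psi_1=0$ and $(\pi_-\cdot\Gamma)\psi_2=0$. Their triplet components become
\[
(\pi_+^{\CP}\cdot\Gamma)\,s_1=O(\ups)\,s,\qquad(\pi_-^{\CP}\cdot\Gamma)\,s_2=O(\ups)\,s .
\]
Wherever the $\CP$ parts of $\pi_+$ and $\pi_-$ have non-zero bodies, the matrices on the left are invertible, so $s=0$. All equations of motion then follow, just as in the analysis at $\ups=0$ in \cite{SW}.

\smallskip

The genericity condition cannot be dropped. A string in $\AdS$ with vanishing coset fermions is invariant under ${\rm SU}(3)$. Any $\g$-valued connection built locally and invariantly from the fields then lies in the centralizer $\mathfrak{sp}(4)\oplus\mathfrak u(1)$, which is bosonic. Its curvature is even in $\ups$ and cannot contain the linearized $\ups$-equations by themselves.

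\section{Integrability}

\subsection{$\kappa$-variations of the Lax connection}

The surface of the 32 fermionic constraints in phase space is parametrized by the embedding $Z(\sigma)$ and the ten momenta $p^a=(*E^a)_\sigma$. On it $\pi_\pm=\half(E_\sigma\pm p)$ and $L_\sigma=\A_\sigma+\Phi\cdot\pi_-$. A tangent vector consists of a vector $V(\sigma)$ on $\M$ and a Lorentz-covariant variation $\delta_Vp$. We abbreviate $v_i=(i_VS_i)_\sigma$, and likewise $w_i$ for a second vector $W$.

\smallskip

The symplectic potential is $\oint(V\cdot p+i_VB)$. Its differential is
\[
\omega(V,W)=\oint d\sigma\,\big[W\cdot\delta_Vp-V\cdot\delta_Wp+p\cdot T(V,W)+(i_Wi_VH)_\sigma\big].
\]
By (\ref{constr}) the integrand equals
\begin{equation}\label{varpi}
\begin{aligned}
\varpi(V,W)={}&W\cdot(\delta_Vp-v_1+v_2)-V\cdot(\delta_Wp-w_1+w_2)\\
&+2\pi_+\cdot S_1(V,W)-2\pi_-\cdot S_2(V,W)+H_{abc}V^aW^bE^c_\sigma .
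\end{aligned}
\end{equation}
It contains no derivatives of $V$ or $W$.

\smallskip

Put $\D=\partial_\sigma+[L_\sigma,\cdot\,]$. An arbitrary variation of $L_\sigma$ is
\[
\delta_VL_\sigma=\D(i_V\A)+(i_VF)_\sigma+(i_VD\Phi)\cdot\pi_-+\half\Phi\cdot(\nabla_\sigma V+v_1+v_2-\delta_Vp).
\]
The derivative of $V$ is removed by
\[
\Phi\cdot\nabla_\sigma V=\D(\Phi\cdot V)-V\cdot(D\Phi)_\sigma+[\Phi_a,\Phi_b]V^a\pi_-^b .
\]
Inserting (\ref{struct}), we find that $\delta_VL_\sigma-\D(i_V\A+\half\Phi\cdot V)$ equals
\begin{align*}
&\half V^a\big(\Lambda_{ab}p^b+[\Phi_a,\Phi_b]\pi_-^b-(k_{1a}-k_{2a})_\sigma\big)-\half\Phi\cdot(\delta_Vp-v_1+v_2)\\
&\qquad+\pi_+\cdot S_1(K,V)-\pi_-\cdot S_2(K,V)+\half H_{abc}\Phi^aV^bE_\sigma^c .
\end{align*}
We extend $K$ to phase space by
\begin{equation}\label{Kp}
\delta_Kp_a=\Lambda_{ab}\pi_+^b-\tilde\Lambda_{ab}\pi_-^b .
\end{equation}
Comparison with (\ref{varpi}) then gives
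\begin{equation}\label{varL}
\delta_VL_\sigma=\D\big(i_V\A+\half\Phi\cdot V\big)+\half\,\varpi(K,V).
\end{equation}

A $\kappa$-transformation is the vector with
\[
V^a=0,\qquad V^1=(\pi_+\cdot\Gamma)\kappa_1,\qquad V^2=(\pi_-\cdot\Gamma)\kappa_2,\qquad\delta_Vp=v_1-v_2 .
\]
For this vector only the terms with $S_i$ survive in (\ref{varpi}), and they are proportional to $\pi_\pm^2$. Thus, on the Virasoro surface, \emph{all sixteen $\kappa$-symmetries act on $L_\sigma$ as gauge transformations}.

\subsection{Involution of conserved charges}

Let $t(z)$ be a conjugation-invariant function of the monodromy of $L(z)$ around the closed string, for instance the supertrace of one of its powers. It is conserved by (\ref{flat}) and $\kappa$-invariant by (\ref{varL}). Its variation has the form $\oint d\sigma\,\str(\Psi\,\delta L_\sigma)$, where $\Psi(\sigma)\in\g$ is periodic and $\D\Psi=0$. By (\ref{varL}),
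\begin{equation}
\delta_Vt=\omega(X,V),\qquad X=\half\,\str(\Psi K).
\end{equation}
So $t$ has a Hamiltonian vector field $X$ tangent to the fermionic constraint surface. From (\ref{struct}) and (\ref{Kp}) we obtain
\[
\delta_X\pi_{+a}=\half\str(\Psi\Lambda_{ab})\pi_+^b,\qquad
\delta_X\pi_{-a}=\half\str(\Psi\tilde\Lambda_{ab})\pi_-^b .
\]
These are Lorentz rotations, so $X$ preserves the Virasoro constraints as well. The Dirac bracket of two such functions is therefore gauge independent. Up to normalization it is
\begin{equation}\label{PB}
\omega(X,X')=\tfrac14\oint d\sigma\,(\str\otimes\str)\big[(\Psi\otimes\Psi')\,\varpi(K,K')\big].
\end{equation}
Here unprimed quantities lie in the first factor of $\g\otimes\g$ and depend on $z$. Primed ones lie in the second factor and depend on $w$. Covariant derivatives act on both factors. We will show that $\varpi(K,K')$ is a covariant total derivative.

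\smallskip

Introduce two one-forms on $\M$,
\begin{equation}
y=D(\Phi\cdot\Phi')-2i_KF',\qquad \tilde y=-\tilde D(\Phi\cdot\Phi')-2i_K\tilde F' .
\end{equation}
By (\ref{struct}),
\begin{equation}\label{y}
\begin{aligned}
y={}&\Phi\cdot(k_1'-k_2')-\Phi'\cdot(k_1-k_2)\\
&+\big[\Phi'^a\Lambda_{ab}-\Phi^a\Lambda'_{ab}+2S_{1b}(K,K')+H_{cdb}\Phi^c\Phi'^d\big]E^b .
\end{aligned}
\end{equation}
By (\ref{mirror}), $\tilde y$ is the same expression with $\Lambda\to-\tilde\Lambda$, $\Lambda'\to-\tilde\Lambda'$ and $S_1\to-S_2$ in the second line. Hence $\tilde y=y+U_aE^a$ for some $U_a$, and (\ref{varpi}) and (\ref{Kp}) give
\begin{equation}\label{yU}
\varpi(K,K')=y_\sigma+U\cdot\pi_- .
\end{equation}

In appendix B we show that, modulo $E^a$, the form $Dy$ has type $(0;0,2)$ and $\tilde D\tilde y$ has type $(0;2,0)$. On the other hand, $\tilde D\tilde y\equiv Dy+U\cdot(S_1+S_2)$. Separating the two types, we find
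\begin{equation}\label{Dy}
Dy\equiv-U\cdot S_2,\qquad\tilde D\tilde y\equiv U\cdot S_1 .
\end{equation}
To apply $(**)$ it remains to examine $y$ on the coset.

\smallskip

Split the Casimir element of $\g$ as $\sum_jC_j$ with $C_j\in\g^{(j)}\otimes\g^{(-j)}$, so that $C_2=P_a\otimes P^a$. Let $\rho'=\rho(w)$. On $\M_0$, eqs.~(\ref{y}) and (\ref{Kcoset}) give
\[
y\equiv\rho\rho'\,\big[(zA^{(1)}-z^{-1}A^{(3)})\otimes1-1\otimes(wA^{(1)}-w^{-1}A^{(3)}),\,C_2\big].
\]
Invariance of the Casimir element means $[1\otimes x,C_j]=-[x\otimes1,C_{j-m}]$ for $x\in\g^{(m)}$. Therefore $y\equiv D(\sum_jr_jC_j)$ on $\M_0$, provided that
\[
\begin{aligned}
(zr_j-wr_{j+1})_{j=0,\dots,3}&=\rho\rho'\,(0,\,w,\,z,\,0),\\
(z^{-1}r_j-w^{-1}r_{j-1})_{j=0,\dots,3}&=-\rho\rho'\,(0,\,0,\,z^{-1},\,w^{-1}).
\end{aligned}
\]
All eight equations are solved by
\begin{equation}
r_{\rm coset}=\sum_jr_jC_j=\frac{\rho\rho'}{z^4-w^4}\Big(2z^2w^2C_0+2z^3w\,C_1+(z^4+w^4)C_2+2zw^3C_3\Big).
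\end{equation}

By (\ref{Dy}), the form $y-Dr_{\rm coset}$ satisfies the hypotheses of $(**)$. Hence $y=Dr$ on all of $\M$, where $r=r_{\rm coset}+O(\ups)$ is invariant and polynomial in $\ups$. Differentiating once more and comparing with (\ref{Dy}) gives $U_a=[\Phi_a+\Phi_a',r]$. Equation (\ref{yU}) becomes
\begin{equation}
\varpi(K,K')=\partial_\sigma r+[L_\sigma(z)\otimes1+1\otimes L_\sigma(w),\,r].
\end{equation}
Thus $r$ is a classical $r$-matrix for the complete string, which may depend on $\ups$. Since $\Psi$ and $\Psi'$ are covariantly constant, the integrand of (\ref{PB}) is the derivative of a periodic function. We conclude that
\begin{equation}
\{t(z),t'(w)\}=0
\end{equation}
for $z^4\neq w^4$, and by continuity for all non-zero $z$ and $w$. This proves statement 3.

\appendix

\section{Spinors}

\subsection{Gamma-matrix identities}

The ten two-forms $S_i^a$ of each chirality are linearly independent and obey the Fierz identity $S_i^a\wedge S_{ia}=0$. We also use the standard step in the solution of the ten-dimensional Yang-Mills constraints \cite{Witten,HS}: the general solution of $\gamma^a_{(\alpha\beta}f_{\gamma)a}=0$ is $f_{\alpha a}=(\gamma_aU)_\alpha$. In our notation, if $f_a$ is linear in $E^i$ and $f_a\wedge S_i^a=0$, then $f_a=i_US_{ia}$ for a unique spinor $U$.

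\smallskip

The $S_i^a$ stay independent when the singlet components of $E^i$ are set to zero, as is seen from the quadrics in (\ref{cut}) below. Moreover, $U$ is determined by the same restriction of $i_US_i^a$. To see this, suppose that the restriction vanishes, so that $\Gamma^aU$ is a singlet for every $a$. Gamma-matrices along $\AdS$ are invertible and commute with ${\rm SU}(3)$, so $U$ is a singlet. Those along $\CP$ are invertible and send singlets to triplets, so $U=0$.

\subsection{Exactness of the Koszul complex}

Let $R_1=\mathbb C[\lambda]/(\lambda\gamma^a\lambda)$, where $\lambda$ is a Weyl spinor. We use three published results.
\begin{itemize}
\item The ten quadrics generate the ideal of the cone of pure spinors, which has dimension 11. This is a case of Kostant's theorem on highest weight orbits \cite{Li}.
\item The coordinate ring of a highest weight orbit, and in particular $R_1$, is Cohen-Macaulay \cite{Ra}.
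\item In a graded Cohen-Macaulay ring, $k$ homogeneous elements of positive degree whose common zero locus has codimension $k$ form a regular sequence. The Koszul complex of a regular sequence has homology only in degree zero, where it is the quotient by these elements \cite{BH}.
\end{itemize}

Under $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_4$ the spinor splits as $\lambda=(\lambda^\alpha_I,\lambda^{\dot\alpha I})$ with $I=1,\dots,4$. With a suitable normalization the pure spinor constraints are
\[
\lambda^\alpha_I\lambda^{\dot\alpha I}=0,\qquad
\epsilon_{\alpha\beta}\lambda_I^\alpha\lambda_J^\beta+\half\epsilon_{IJKL}\,\epsilon_{\dot\alpha\dot\beta}\lambda^{\dot\alpha K}\lambda^{\dot\beta L}=0 .
\]
The four ${\rm SU}(3)$ singlets are the components with $I=4$. When they vanish, the constraints reduce to
\begin{equation}\label{cut}
\lambda^\alpha_i\lambda^{\dot\alpha i}=0,\qquad
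\epsilon_{\alpha\beta}\lambda_i^\alpha\lambda_j^\beta=0,\qquad
\epsilon_{\dot\alpha\dot\beta}\lambda^{\dot\alpha i}\lambda^{\dot\beta j}=0,\qquad i,j=1,2,3 .
\end{equation}

The last two sets of equations say that two $2\times3$ matrices have rank at most one:
\[
\lambda_i^\alpha=a^\alpha u_i,\qquad\lambda^{\dot\alpha i}=b^{\dot\alpha}v^i .
\]
Such pairs form an irreducible variety of dimension $4+4$. When both matrices are non-zero, the first set of equations is the single condition $u_iv^i=0$. When one of them vanishes, the dimension is 4. The locus (\ref{cut}) therefore has dimension $7=11-4$, in agreement with the $7+7$ components counted in \cite{FG}.

\smallskip

It follows that the four singlets form a regular sequence in $R_1$. The same holds in the ring $R_2$ of the other chirality, for which dotted and undotted indices are interchanged. The complex of section 3.3 is the tensor product over $\mathbb C$ of the two Koszul complexes. By the K\"unneth formula its homology is $R/(\mu)$, placed in degree zero. This is statement $(*)$.

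\section{Bianchi identities}

We first derive (\ref{dS}). The torsion identity and $dH=0$, simplified by the Fierz identity, read
\begin{gather*}
\nabla(S_1+S_2)^a=R^{ab}\wedge E_b,\\
E^a\wedge\nabla(S_1-S_2)_a=\half H_{abc}T^a\wedge E^b\wedge E^c+\tfrac16\nabla H_{abc}\wedge E^a\wedge E^b\wedge E^c .
\end{gather*}
At lowest order in $E^a$ they give $\nabla(S_1\pm S_2)^a\equiv0$. The part of $\nabla S_1^a\equiv0$ of type $(0;1,2)$ then gives $(\nabla E^1)_{(0;0,2)}=0$.

\smallskip

Next write $(\nabla S_2^a)_{(1;0,2)}=u^{ab}\wedge E_b$. The form $\nabla S_1^a$ has no part of this type, since each of its terms contains $E^1$. The first identity thus shows that $u^{ab}$ is antisymmetric. The second gives
\[
-u^{ab}\wedge E_a\wedge E_b=\half H_{abc}S_2^a\wedge E^b\wedge E^c,
\]
so that $u^{ab}=-\half H^{abc}S_{2c}$.

\smallskip

We now determine the type of $Dy$, as needed in section 4.2. The covariant Lie derivative $\Lie_K=Di_K+i_KD$ is a derivation, and (\ref{struct}) says that $\Lie_KE^a=\Lambda^{ab}E_b$. Using $DF'=0$, we obtain
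\begin{equation}\label{Dyapp}
Dy=[F+F',\Phi\cdot\Phi']-2\Lie_KF',\qquad
\Lie_KF'\equiv-(i_KD\Phi')\cdot S_2-\Phi'\cdot\Lie_KS_2 .
\end{equation}
Modulo $E^a$, every term here manifestly has type $(0;0,2)$ except the one containing $\Lie_KS_2$. It suffices to show that $\Lie_KE^2$ contains no $E^1$.

\smallskip

From $i_KT^a=\Lambda^{ab}E_b-D\Phi^a$ and $D^2\Phi^a=R^{ab}\Phi_b+[F,\Phi^a]$ we get
\[
\Lie_KT^a\equiv\Lambda^{ab}T_b+[\Phi_b,\Phi^a]S_2^b,
\]
which has no part of type $(0;1,1)$. Write $\Lie_KE\equiv ME$ for the 32-component spinor $E=E^1+E^2$, and let $\Xi$ be the part of $M$ which anticommutes with $\Gamma_{11}$. The absence of type $(0;1,1)$ means that
\[
{\cal C}\Gamma^a\,\Xi+\Xi^t\,{\cal C}\Gamma^a=0,
\]
where ${\cal C}$ is the charge conjugation matrix. Hence $\Gamma^a\Xi\,\Gamma_a$, with no sum over $a$, is independent of $a$. It follows that $\Xi$ commutes with every $\Gamma_{ab}$, and therefore with $\Gamma_{11}$. Since it also anticommutes with $\Gamma_{11}$, it vanishes.

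\smallskip

Thus $Dy$ has type $(0;0,2)$ modulo $E^a$. The mirror argument, based on (\ref{mirror}), shows that $\tilde D\tilde y$ has type $(0;2,0)$.

\end{document}
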